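\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Global existence for structurally damped waves]
{A short proof of global existence for semi-linear structurally damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the four global existence theorems of D'Abbicco and
Reissig for small data solutions of
\[ u_{tt}-\Delta u+\mu(-\Delta)^\sigma u_t=f(u),\qquad \sigma\in(0,1],\quad n\ge2, \]
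with the same data, exponents and decay rates. One energy identity for the damped
oscillator gives the $L^2$ estimates, and the Poisson kernel gives the $L^m$
estimates for $\sigma=1/2$. One rescaled Sobolev inequality then settles the
nonlinear problem for all $\sigma$ and $n$ together.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u+\mu(-\Delta)^\sigma u_t=f(u), & t\ge0,\ x\in\R^n,\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1.
\end{cases}
\end{equation}
Here $\mu>0$, $\sigma\in(0,1]$ and, for some $p>1$,
\begin{equation}\label{eq:f}
f(0)=0,\qquad |f(u)-f(v)|\lesssim|u-v|\,(|u|+|v|)^{p-1}.
\end{equation}
D'Abbicco and Reissig \cite{DR} constructed global small data solutions in four
separate theorems, for $\sigma=1/2$, $\sigma=1$, $\sigma\in(0,1/2)$ and
$\sigma\in(1/2,1)$. Our purpose is to obtain all four by a shorter, common argument.

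\subsection{Main results}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$ and $q'$ for the conjugate
exponent. The symbol $\nabla^j$ means the gradient if $j=1$ and $(-\Delta)^{j/2}$
if $j>1$. Implicit constants never depend on $t$, $\xi$ or the data.

\begin{Def}
Let $\D^s_m=(L^1\cap H^{s,m})\times(L^1\cap L^m)$, with the sum norm. Put
\[
\alpha=\min\{1,2\sigma\},\quad k=\max\{1,2\sigma\},\quad
\kappa=\max\{2\sigma,2-2\sigma\},\quad \ell=\ell(t)=(1+t)^{1/\kappa}.
\]
Let $\omega=\omega(t)=\sqrt{\log(e+t)}$ if $n=2$ and $\sigma>1/2$, and $\omega=1$
otherwise.
\end{Def}

\begin{Thm}[{\cite[Theorems 1--4]{DR}}]\label{Thm:main}
Let $n\ge2$ and $\sigma\in(0,1]$. Let $m\in(1,2]$ if $\sigma=1/2$, and $m=2$
otherwise. Suppose that
\begin{equation}\label{eq:p}
p\ge m,\qquad p\,(n-km)\le n,\qquad p>1+\frac{\alpha+\kappa}{n-\alpha}.
\end{equation}
If $\eps:=\|(u_0,u_1)\|_{\D^k_m}$ is sufficiently small, then \eqref{eq:main} has
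exactly one solution $u\in\Cc([0,\infty),H^{k,m})\cap\Cc^1([0,\infty),L^m)$, and
\begin{align}
\|u(t)\|_m&\lesssim\omega\,\ell^{\alpha-n/m'}\eps,\label{eq:u}\\
\|\nabla^ju(t)\|_m&\lesssim\ell^{\alpha-j-n/m'}\eps,\qquad j\in\{1,k\},\label{eq:ux}\\
\|u_t(t)\|_m&\lesssim
\begin{cases}\ell^{-n/m'}\eps&\text{if }\sigma\ge1/2,\\
(1+t)^{-1}\eps&\text{if }\sigma<1/2.\end{cases}\label{eq:ut}
\end{align}
If $\sigma\ne1/2$, one may replace $\eps$ in \eqref{eq:u}, \eqref{eq:ux} and
\eqref{eq:ut} by the norm of the data in $\D^0_2$, $\D^j_2$ and $\D^{2-k}_2$,
respectively.
\end{Thm}

\begin{Rem}
The four theorems of \cite{DR}, including their decay rates, are obtained by
inserting the following values. An upper bound for $p$ is void if its denominator
is not positive.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc|c|c}
 &\sigma&\alpha&k&\kappa&p>&p\le\\ \hline
\text{Theorem 1}&1/2&1&1&1&1+\frac2{n-1}&\frac n{n-m}\\
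\text{Theorem 2}&1&1&2&2&1+\frac3{n-1}&\frac n{n-4}\\
\text{Theorem 3}&(0,1/2)&2\sigma&1&2-2\sigma&1+\frac2{n-2\sigma}&\frac n{n-2}\\
\text{Theorem 4}&(1/2,1)&1&2\sigma&2\sigma&1+\frac{1+2\sigma}{n-1}&\frac n{n-4\sigma}
\end{array}
\]
\end{Rem}

\begin{Rem}
For $n=2$ and $\sigma>1/2$ the argument of \cite{DR} has the factor $\log(e+t)$ in
place of $\omega$. This factor is missing from the statement of Theorem 4 there,
although it appears in the proof. The factor $\omega$ cannot be dropped. Take
$f=0$, $u_0=0$, $\int u_1\ne0$ and $t$ large. On the annulus
$1/t\le|\xi|\le1/\ell$ we have $|\wh u|\approx|\sin(\nu t)|/|\xi|$, with
$\nu^2=|\xi|^2-\mu^2|\xi|^{4\sigma}/4$. Hence $\|u(t)\|_2^2\gtrsim\log t$.
\end{Rem}

\subsection{A comparison with earlier work}

The proof in \cite{DR} follows the scheme used for the classical damped wave
equation \cite{IO}: linear decay estimates, then a contraction in a time-weighted
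space. It needs four linear theorems. Two of them rest on results of Shibata
\cite{Sh} and of Narazaki and Reissig \cite{NR}. The other two come from the
asymptotics of the characteristic roots in three frequency zones. Four nonlinear
arguments follow, with further cases according to the dimension. Later papers treat
more general operators, further exponents and asymptotic profiles, by means of
finer linear estimates; see \cite{PKR,DE14,DE17,Y}. For $\sigma=1$ the lower bound
for $p$ in \eqref{eq:p} is now known not to be sharp; see \cite{Ch} and its
references. We do not try to enlarge the range of $p$.

We keep the general scheme, and our tools have a history. The energy method in
Fourier space is due to Umeda, Kawashima and Shizuta \cite{UKS}. It was applied to
the linear part of \eqref{eq:main} by Ikehata and Natsume \cite{IN}, which is the
closest precedent for Section~\ref{sec:L2}, and by Char\~ao, da Luz and Ikehata
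\cite{CLI}. Palma and da Luz \cite{PL} use it at high frequencies and use the
characteristic roots at low frequencies. The functional in Lemma~\ref{Lem:ode} is
the classical Lyapunov function of the damped oscillator. For $\sigma=1$, Chen
\cite[Section 3.1]{Ch} obtains bounds without decay from the same quantity $y'+by$.
His Remarks 2.1 and 2.4 contain the differentiation in time and the Gronwall
argument that we use in Section~\ref{sec:nl}. Cutting frequencies at a
time-dependent radius is Schonbek's idea \cite{Sc}. The Poisson kernel is used for
$\sigma=1/2$ in \cite{NR,DR,Da}. Our contribution is the way these devices are
combined, which removes most of the work in \cite{DR}.

\subsection{Overview of the proof}

There are three simplifications.
\begin{itemize}
\item A single inequality, valid at every frequency, controls $\wh u_t$ and
$(|\xi|+|\xi|^{2\sigma})\wh u$. Thus the decay and the gain of $k$ derivatives come
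together, and no characteristic roots are needed for $\sigma\ne1/2$.
\item The $L^2$ norm of $u$ is read off from the same inequality by cutting at
$|\xi|=1/\ell$. This avoids the distinctions between dimensions which are caused in
\cite{DR} by the lack of a good $L^2$--$L^2$ estimate.
\item All norms are measured at the length scale $\ell(t)$. The nonlinear estimate
then becomes one line, the same for every $\sigma$, $m$ and $n$.
\end{itemize}
Sections~\ref{sec:lin} and~\ref{sec:exist} prove all that the contraction argument
of \cite{DR} gives. The last sentence of Theorem~\ref{Thm:main} is part of the
statements in \cite{DR}, but that argument yields only the norm of $\D^k_m$, so we
supply a proof in Section~\ref{sec:weak}. Section~\ref{sec:test} is independent of
the rest and concerns optimality.

We use no decay estimate from the literature. Besides elementary inequalities we
need the following textbook facts \cite{St}: the formula for the Poisson kernel,
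the boundedness of $\jap D^{-s}=(1-\Delta)^{-s/2}$ on $L^1$ for $s\ge0$, and the
Sobolev embedding
\begin{equation}\label{eq:sob}
H^{s,m}\subset L^q\qquad\text{if }1<m\le q<\infty\text{ and }
\frac1m-\frac1q\le\frac sn.
\end{equation}

\section{Linear decay estimates}\label{sec:lin}

We first study the inhomogeneous problem
\begin{equation}\label{eq:lin}
v_{tt}-\Delta v+\mu(-\Delta)^\sigma v_t=F,\qquad v(0)=v_0,\quad v_t(0)=v_1.
\end{equation}
Fix $\delta>0$ and define
\begin{align*}
\|v\|_X&=\sup_{t\ge0}\ \ell^{n/m'-\alpha}
\bigl(\omega^{-1}\|v(t)\|_m+\ell^k\|\nabla^kv(t)\|_m\bigr),\\
\|F\|_Y&=\sup_{t\ge0}\ (1+t)^{1+\delta}
\bigl(\|F(t)\|_1+\ell^{n/m'}\|F(t)\|_m\bigr).
\end{align*}

\begin{Prop}\label{Prop:lin}
Let $n,\sigma,m$ be as in Theorem~\ref{Thm:main}, let $(v_0,v_1)\in\D^k_m$ and
$F\in\Cc([0,\infty),L^1\cap L^m)$. Then \eqref{eq:lin} has a unique solution
$v\in\Cc([0,\infty),H^{k,m})\cap\Cc^1([0,\infty),L^m)$. It satisfies
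\eqref{eq:u}--\eqref{eq:ut} with $\eps$ replaced by
\[ M:=\|(v_0,v_1)\|_{\D^k_m}+\|F\|_Y. \]
In particular $\|v\|_X\lesssim M$. If $v_0=v_1=0$, then also
\begin{equation}\label{eq:local}
\|v(t)\|_{H^{k,m}}\lesssim(1+t)\int_0^t\|F(r)\|_m\,dr.
\end{equation}
\end{Prop}

Since $m\le2$, the Fourier transform of a solution in $x$ is a function. For almost
every $\xi$, the function $y=\wh v(\cdot,\xi)$ solves
\begin{equation}\label{eq:ode}
y''+by'+a^2y=g,\qquad a=|\xi|,\quad b=\mu|\xi|^{2\sigma},
\end{equation}
with $g=\wh F(\cdot,\xi)$. This proves uniqueness. For the estimates we need two
simple facts. For $0\le r\le t$ one of $\ell(r)$ and $\ell(t-r)$ is comparable to
$\ell(t)$, so
\begin{equation}\label{eq:min}
\min\bigl\{\ell(t-r)^{-n/m'}\|F(r)\|_{L^1\cap L^m},\ \|F(r)\|_m\bigr\}
\lesssim\ell(t)^{-n/m'}(1+r)^{-1-\delta}\|F\|_Y.
\end{equation}
Splitting the integral at $t/2$ gives
\begin{equation}\label{eq:conv}
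\int_0^t(1+t-r)^{-\theta}(1+r)^{-1-\delta}\,dr\lesssim(1+t)^{-\theta},
\qquad0\le\theta\le1.
\end{equation}

\subsection{The case $\sigma=1/2$}

Here $\alpha=k=1$ and $\ell=1+t$. Let $\K$ be the class of smooth functions with
$|\partial^\beta K(x)|\le C_\beta\jap x^{-n-1-|\beta|}$ for all $\beta$, and write
$K_{(t)}=t^{-n}K(\cdot/t)$. The class $\K$ is stable under $\partial_i$ and
$x\cdot\nabla$. For $K\in\K$, Young's inequality bounds $\|K_{(\tau)}*h\|_m$ by
multiples of $\|h\|_m$ and of $\tau^{-n/m'}\|h\|_1$. Hence
\begin{equation}\label{eq:young}
\|K_{(\tau)}*h\|_m\lesssim
\min\bigl\{(1+\tau)^{-n/m'}\|h\|_{L^1\cap L^m},\ \|h\|_m\bigr\}.
\end{equation}
Moreover, $\tau\mapsto K_{(\tau)}*h$ is continuous in $L^m$ up to $\tau=0$.

For $z>0$, the function $e^{-z|\xi|}$ is the Fourier transform of the Poisson
kernel
\[ P_z(x)=c_n\,z\,(z^2+|x|^2)^{-(n+1)/2}. \]
By analytic continuation this holds for $\operatorname{Re}z>0$. For $z$ in a
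compact subset of this half-plane, $z^2$ stays away from $(-\infty,0]$. Thus
$|z^2+|x|^2|\approx\jap x^2$, and $P_z\in\K$ uniformly. The roots $z_1,z_2$ of
$z^2-\mu z+1$, which may coincide, have positive real parts. So the functions
\[
\Phi=\int_0^1P_{\theta z_1+(1-\theta)z_2}\,d\theta,\qquad
\Psi=(1-n)\Phi-x\cdot\nabla\Phi,\qquad\Theta=P_{z_1}+P_{z_2}-\Psi
\]
belong to $\K$. Let $G(t)=t\,\Phi_{(t)}$. Then $\partial_tG=\Psi_{(t)}$,
$\nabla G=(\nabla\Phi)_{(t)}$, and
\[
\wh G=\int_0^te^{-z_1|\xi|r}e^{-z_2|\xi|(t-r)}\,dr,\qquad
\wh{\Theta_{(t)}}=e^{-z_1|\xi|t}+e^{-z_2|\xi|t}-\partial_t\wh G.
\]
These two functions solve \eqref{eq:ode} with $g=0$ and with data $(0,1)$ and
$(1,0)$, respectively. In particular $\partial_t\Theta_{(t)}=\Delta G$, and the
solution of \eqref{eq:lin} is
\[
v(t)=\Theta_{(t)}*v_0+t\,\Phi_{(t)}*v_1+\int_0^t(t-r)\,\Phi_{(t-r)}*F(r)\,dr.
\]
Each first derivative of $v$, in $t$ or in $x$, is therefore a finite sum of terms
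\[
K_{(t)}*\partial_iv_0,\qquad K_{(t)}*v_1,\qquad\int_0^tK_{(t-r)}*F(r)\,dr,
\qquad K\in\K.
\]
This gives the regularity of $v$, and \eqref{eq:young} gives \eqref{eq:local}. By
\eqref{eq:young} and \eqref{eq:min}, each of the three terms has $L^m$ norm
$\lesssim(1+t)^{-n/m'}M$. For the first term and $t\ge1$ we use here
$K_{(t)}*\partial_iv_0=t^{-1}(\partial_iK)_{(t)}*v_0$. The same bounds apply to $v$
itself, with an additional factor $1+t$. This proves Proposition~\ref{Prop:lin} for
$\sigma=1/2$.\qed

\subsection{The case $\sigma\ne1/2$}\label{sec:L2}

Now $m=2$, and the estimates come from the following lemma.

\begin{Lem}\label{Lem:ode}
Let $a,b>0$, $g\in L^1_{\rm loc}([0,\infty))$ and $\rho=\dfrac{a^2b}{3(a^2+b^2)}$.
If $y''+by'+a^2y=g$, then, with an absolute constant,
\[
|y'|+(a+b)|y|\lesssim Z(t):=e^{-\rho t}\bigl(|y'(0)|+(a+b)|y(0)|\bigr)
+\int_0^te^{-\rho(t-r)}|g(r)|\,dr.
\]
\end{Lem}

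\begin{proof}
Let $E=|y'|^2+|y'+by|^2+2a^2|y|^2$. Then $\sqrt E\approx|y'|+(a+b)|y|$, and the
equation gives
\[
E'=-2b\,(|y'|^2+a^2|y|^2)+2\operatorname{Re}\bigl(\bar g\,(2y'+by)\bigr).
\]
We have $E\le3a^{-2}(a^2+b^2)(|y'|^2+a^2|y|^2)$ and $|2y'+by|\le\sqrt{2E}$. Thus
$E'\le-2\rho E+2|g|\sqrt{2E}$, and integration gives
$\sqrt{E(t)}\le e^{-\rho t}\sqrt{E(0)}+\sqrt2\int_0^te^{-\rho(t-r)}|g(r)|\,dr$.
\end{proof}

Define $\wh v$ by \eqref{eq:ode} and let $Z(t,\xi)$ be as in the lemma. With
$\lambda=\min\{|\xi|,1\}$ we have
\begin{equation}\label{eq:symb}
a+b\approx\lambda^\alpha\jap\xi^k,\qquad
\rho\approx\frac{|\xi|^{2+2\sigma}}{\lambda^{2\alpha}\jap\xi^{2k}}
\gtrsim\lambda^\kappa,
\end{equation}
because $2+2\sigma-2\alpha=\kappa$ and $2+2\sigma\ge2k$. Hence
\begin{equation}\label{eq:point}
|\wh v_t|+\lambda^\alpha\jap\xi^k|\wh v|\lesssim Z.
\end{equation}
Together with $\wh v=\wh v_0+\int_0^t\wh v_t\,dr$, this shows for $t\le T$ that
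\[
|\wh v_t|+\jap\xi^k|\wh v|\lesssim(1+T)\Bigl(|\wh v_1|+\jap\xi^k|\wh v_0|
+\int_0^T|\wh F|\,dr\Bigr)\in L^2.
\]
This gives \eqref{eq:local} and, by dominated convergence, the regularity of $v$.

Let $0\le\gamma\le\kappa$. By \eqref{eq:symb},
$\lambda^\gamma e^{-\rho\tau}\lesssim\ell(\tau)^{-\gamma}e^{-c\lambda^\kappa\tau}$
for some $c>0$. The last factor has $L^2$ norm $\lesssim\ell(\tau)^{-n/2}$ on the
unit ball and equals $e^{-c\tau}$ outside it. So, for any function $h(\xi)$,
\[
\|\lambda^\gamma e^{-\rho\tau}h\|_2\lesssim\ell(\tau)^{-\gamma}
\min\Bigl\{\ell(\tau)^{-n/2}\bigl(\sup_{|\xi|\le1}|h|+\|h\|_2\bigr),\ \|h\|_2\Bigr\}.
\]
Apply this to both terms of $Z$, and use \eqref{eq:min} and \eqref{eq:conv} with
$\theta=\gamma/\kappa$. The result is
\begin{equation}\label{eq:Z}
\|\lambda^\gamma Z(t)\|_2\lesssim\ell^{-\gamma-n/2}M,\qquad0\le\gamma\le\kappa.
\end{equation}
We now read off the three estimates.

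\smallskip\noindent\emph{Space derivatives.}
For $j\in\{1,k\}$ we have $|\xi|^j|\wh v|\lesssim\lambda^{j-\alpha}Z$ and
$0\le j-\alpha\le1\le\kappa$. So \eqref{eq:Z} gives \eqref{eq:ux}.

\smallskip\noindent\emph{The solution itself.}
For $|\xi|\ge1/\ell$ we have $|\wh v|\lesssim\ell^\alpha Z$, which contributes
$\ell^{\alpha-n/2}M$ to the $L^2$ norm. For $|\xi|\le1/\ell$ we have
$Z\lesssim M$ at all times, so \eqref{eq:point} gives
$|\wh v|\lesssim M\min\{|\xi|^{-\alpha},1+t\}$. Now \eqref{eq:u} follows from
\[
\int_{|\xi|\le1/\ell}\min\{|\xi|^{-\alpha},1+t\}^2\,d\xi
\lesssim\omega^2\ell^{2\alpha-n}.
\]

\noindent\emph{The time derivative.}
For $\sigma>1/2$, \eqref{eq:ut} is \eqref{eq:Z} with $\gamma=0$. For $\sigma<1/2$
we integrate $(\partial_t+b)\wh v_t=\wh F-a^2\wh v$. Since $e^{\rho t}Z$ is
nondecreasing and $\rho\le b/3$, we have
$\int_0^te^{-b(t-r)}Z(r)\,dr\lesssim Z(t)/b$. Therefore, for $|\xi|\le1$,
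\[
|\wh v_t|\lesssim e^{-bt}|\wh v_1|+\int_0^te^{-b(t-r)}|\wh F(r)|\,dr
+\lambda^{2-4\sigma}Z.
\]
For $|\xi|\ge1$ the last term alone suffices, by \eqref{eq:point}. Its $L^2$ norm
is $\lesssim(1+t)^{-1}M$ by \eqref{eq:Z}, because $2-4\sigma+n/2\ge\kappa$. The
other two terms obey the same bound on the unit ball, by \eqref{eq:conv} and
$\|e^{-b\tau}\|_{L^2(|\xi|\le1)}\lesssim(1+\tau)^{-n/(4\sigma)}\le(1+\tau)^{-1}$.
This completes the proof of Proposition~\ref{Prop:lin}.\qed

\section{Treatment of the semi-linear problem}\label{sec:nl}

\subsection{Existence, decay and uniqueness}\label{sec:exist}

The second condition in \eqref{eq:p} says that $\frac1m-\frac1{mp}\le\frac kn$. So
$H^{k,m}\subset L^q$ for $m\le q\le mp$. Applying this embedding to the function
$x\mapsto v(t,\ell x)$, we get
\begin{equation}\label{eq:Lq}
\|v(t)\|_q\lesssim\ell^{n/q-n/m}\bigl(\|v(t)\|_m+\ell^k\|\nabla^kv(t)\|_m\bigr)
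\lesssim\omega\,\ell^{\alpha-n/q'}\|v\|_X.
\end{equation}
The third condition in \eqref{eq:p} says that $p(n-\alpha)-n>\kappa$. So we can fix
$\delta>0$ with
\begin{equation}\label{eq:delta}
\omega^p\,\ell^{\,n-p(n-\alpha)}\lesssim(1+t)^{-1-\delta}.
\end{equation}
Let $q\in\{1,m\}$. Then $m\le pq\le mp$ by the first condition. By \eqref{eq:f},
H\"older's inequality and \eqref{eq:Lq} with exponent $pq$,
\[
\ell^{n/q'}\|f(u)-f(v)\|_q\lesssim\omega^p\,\ell^{\,n-p(n-\alpha)}
\|u-v\|_X(\|u\|_X+\|v\|_X)^{p-1}.
\]
In view of \eqref{eq:delta}, this means that
\begin{equation}\label{eq:nl}
\|f(u)-f(v)\|_Y\lesssim\|u-v\|_X(\|u\|_X+\|v\|_X)^{p-1}.
\end{equation}

Let $X$ be the Banach space of all $u\in\Cc([0,\infty),H^{k,m})$ with
$\|u\|_X<\infty$. For $u\in X$ we have $f(u)\in\Cc([0,\infty),L^1\cap L^m)$. Let
$Nu$ be the solution of \eqref{eq:lin} with data $(u_0,u_1)$ and $F=f(u)$.
Proposition~\ref{Prop:lin} and \eqref{eq:nl} give
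\[
\|Nu\|_X\le C\eps+C\|u\|_X^p,\qquad
\|Nu-Nv\|_X\le C\|u-v\|_X(\|u\|_X+\|v\|_X)^{p-1}.
\]
For small $\eps$, $N$ is a contraction of the ball $\|u\|_X\le2C\eps$. Its fixed
point $u$ solves \eqref{eq:main}, and $\|f(u)\|_Y\lesssim\eps$. So
Proposition~\ref{Prop:lin} gives the regularity of $u$ and the estimates
\eqref{eq:u}--\eqref{eq:ut}.

Let $v$ be any solution with the same data in the class of
Theorem~\ref{Thm:main}. On a bounded time interval,
$\|f(u)-f(v)\|_m\le C\|u-v\|_{H^{k,m}}$ by the same embedding. So \eqref{eq:local}
and Gronwall's lemma give $u=v$. This proves Theorem~\ref{Thm:main}, except for its
last sentence.\qed

\subsection{Weaker norms of the data}\label{sec:weak}

Let $\sigma\ne1/2$, so that $m=2$ and $p\ge2$. We regard $f(u)$ as linear in $u$,
with a small potential. Put $d=\frac12-\frac1{2p}\le\frac kn$. For $0\le s\le k$,
\eqref{eq:sob} gives $H^s\subset L^{q_s}$, where
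$\frac1{q_s}=\frac12-\frac{ds}k$. Since $d+\frac1{q_s}+\frac1{q_{k-s}}=1$,
H\"older's inequality and duality show that
\begin{equation}\label{eq:prod}
\|Vh\|_{H^{s-k}}\lesssim\|u\|_{2p}^{p-1}\|h\|_{H^s}\qquad
\text{whenever }|V|\lesssim|u|^{p-1}.
\end{equation}
Write $u=u^\flat+u^\sharp$ for the parts of $u$ with $|\xi|\le1$ and $|\xi|>1$.

\smallskip\noindent\emph{The solution and its gradient.}
Let $s\in\{0,1\}$, $J=\jap D^{s-k}$ and $A=\|Ju\|_X<\infty$. Then
$\|u^\flat\|_X\lesssim A$ and $\|u^\sharp\|_{H^s}\lesssim\ell^{\alpha-n/2-k}A$. By
\eqref{eq:Lq} and $n/(2p)'=n/2+nd\le n/2+k$,
\[
\|u\|_2\lesssim\omega\,\ell^{\alpha-n/2}A,\qquad
\|u^\flat\|_{2p}+\|u^\sharp\|_{H^s}\lesssim\omega\,\ell^{\alpha-n/(2p)'}A.
\]
Write $f(u)=Vu^\flat+Vu^\sharp$ with $|V|\lesssim|u|^{p-1}$. Using \eqref{eq:prod},
and \eqref{eq:Lq} for $q=2(p-1)$ and $q=2p$, we find
\begin{multline*}
\|Jf(u)\|_1+\ell^{n/2}\|Jf(u)\|_2
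\lesssim\|u\|_{2(p-1)}^{p-1}\|u\|_2
+\ell^{n/2}\|u\|_{2p}^{p-1}\bigl(\|u^\flat\|_{2p}+\|u^\sharp\|_{H^s}\bigr)\\
\lesssim\omega^p\,\ell^{\,n-p(n-\alpha)}\eps^{p-1}A.
\end{multline*}
Thus $\|Jf(u)\|_Y\lesssim\eps^{p-1}A$. The function $Ju$ solves \eqref{eq:lin} with
source $Jf(u)$ and data $(Ju_0,Ju_1)$, so Proposition~\ref{Prop:lin} gives
\[ A\lesssim\|(u_0,u_1)\|_{\D^s_2}+\eps^{p-1}A. \]
For small $\eps$ the last term is absorbed. Hence $Ju$ satisfies
\eqref{eq:u}--\eqref{eq:ut} with $\|(u_0,u_1)\|_{\D^s_2}$ in place of $\eps$. For
$s=0$ the bound for $A$ gives the claim about $\|u\|_2$. For $s=1$ the claim about
$\nabla u$ follows from
$\|\nabla u\|_2\lesssim\|\nabla Ju\|_2+\|\nabla^kJu\|_2$.

\smallskip\noindent\emph{The time derivative.}
If $\sigma<1/2$, then $2-k=k$ and there is nothing to prove. Let $\sigma>1/2$ and
$B=\|(u_0,u_1)\|_{\D^{2-k}_2}$. The previous step with $s=0$ gives
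$\|u_t^\flat\|_2\lesssim\ell^{-n/2}B$.

Since $u\in\Cc^1([0,\infty),L^2)$, \eqref{eq:f} shows that $F=f(u)$ is locally
absolutely continuous in $t$ for almost every $x$, with
$|F_t|\lesssim|u|^{p-1}|u_t|$. In particular $F_t$ is locally bounded in time with
values in $L^1$. So $y=\wh u_t$ solves \eqref{eq:ode} with $g=\wh{F_t}$ and
\[ y(0)=\wh u_1,\qquad y'(0)=\wh{f(u_0)}-b\,\wh u_1-a^2\wh u_0. \]
For $|\xi|>1$ we have $a+b\approx\jap\xi^k$ and $\rho\ge c>0$. We apply
Lemma~\ref{Lem:ode} and divide by $a+b$. Then \eqref{eq:prod} with $s=0$, and the
bound $\|u\|_{2p}\lesssim\eps$, give
\begin{align*}
\|u_t^\sharp(t)\|_2&\lesssim e^{-ct}\bigl(B+\|f(u_0)\|_{H^{-k}}\bigr)
+\int_0^te^{-c(t-r)}\|F_t(r)\|_{H^{-k}}\,dr\\
&\lesssim e^{-ct}B+\eps^{p-1}\int_0^te^{-c(t-r)}\|u_t(r)\|_2\,dr.
\end{align*}
The number $S=\sup_t\ell^{n/2}\|u_t(t)\|_2$ is finite by \eqref{eq:ut}, and we have
shown that $S\lesssim B+\eps^{p-1}S$. Hence $S\lesssim B$ for small $\eps$.
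Theorem~\ref{Thm:main} is proved.\qed

\section{Optimality by the test function method}\label{sec:test}

For completeness we prove the nonexistence result \cite[Theorem 9]{DR}. It shows
that the exponent $1+\frac{\alpha+\kappa}{n-\alpha}$ is critical for
$\sigma\le1/2$, where $\alpha+\kappa=2$. No novelty is claimed here. The method is
that of \cite{Z}, with the polynomially decaying test function of Dao and Reissig
\cite{DaR}, which makes the assumption $u\ge0$ of \cite{DR} unnecessary.

Let $\varphi=\jap x^{-n-2\sigma}$. If $h$ and its derivatives are $O(\varphi)$,
then $(-\Delta)^\sigma h=O(\varphi)$. This is clear for $\sigma=1$. For $\sigma<1$
write
\[ (-\Delta)^\sigma h(x)=c\int\bigl(2h(x)-h(x+y)-h(x-y)\bigr)|y|^{-n-2\sigma}\,dy, \]
and use Taylor's formula for $|y|\le1$ and $\varphi*\varphi\lesssim\varphi$ for
$|y|>1$.

Let $f(u)=|u|^p$. We call a real function $u$ a \emph{global weak solution} if
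$|u|^p\varphi$ is integrable on every strip $[0,T]\times\R^n$ and
\begin{equation}\label{eq:weak}
\iint|u|^p\psi+\int\bigl(u_1\psi+u_0(\mu(-\Delta)^\sigma\psi-\psi_t)\bigr)\big|_{t=0}
=\iint u\,\bigl(\psi_{tt}-\Delta\psi-\mu(-\Delta)^\sigma\psi_t\bigr)
\end{equation}
for all $\psi=\eta(t)h(x)$ with $\eta\in\Cc_0^\infty([0,\infty))$ and $h$ as above.

\begin{Thm}
Let $n\ge1$, $p>1$ and $(p-1)(n-\alpha)\le2$. If $u_0,u_1\in L^1$ and
$\int u_1>0$, then there is no global weak solution.
\end{Thm}

The condition on the data in \cite{DR} reduces to $\int u_1>0$, since
$\int(-\Delta)^\sigma u_0=0$ for $u_0\in\Cc_0^\infty$.

\begin{proof}
Take $\chi\in\Cc_0^\infty([0,1))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Let
$\eta=\chi^L$ with an integer $L\ge2p'$, so that
$|\eta|+|\eta'|+|\eta''|\lesssim\eta^{1/p}$. For $R\ge1$ put
\[
\psi_R=\eta(t/R^{2-\alpha})\,\varphi(x/R),\qquad
g_R=(\partial_t^2-\Delta-\mu(-\Delta)^\sigma\partial_t)\psi_R.
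\]
Since $\alpha\le1$ and $\alpha\le2\sigma$, we have
$|g_R|\lesssim R^{-2}\eta(t/R^{2-\alpha})^{1/p}\varphi(x/R)$. The hypothesis on $p$
then gives
\[ \|\psi_R^{-1/p}g_R\|_{L^{p'}(\{\psi_R>0\})}\lesssim R^{-2+(n+2-\alpha)/p'}\le1. \]
Suppose that $u$ is a global weak solution, and let $I_R=\iint|u|^p\psi_R$. By
\eqref{eq:weak} and H\"older's inequality,
\[ I_R+\int u_1+o(1)=\iint u\,g_R\lesssim I_R^{1/p}\qquad(R\to\infty). \]
So $I_R$ stays bounded, and $u\in L^p([0,\infty)\times\R^n)$ by Fatou's lemma. The
functions $g_R$ are bounded in $L^{p'}$ and tend to zero uniformly, hence weakly.
Thus $\iint u\,g_R\to0$, which contradicts $\int u_1>0$.
\end{proof}

\end{document}
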